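# The Limit of Polynomial Lossy Kernels for (Connected) Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected Dominating Set is known to admit polynomial-size lossy kernels on biclique-free graphs and, more generally, on graph classes that exclude both a half-graph and a co-matching. We determine which of these two exclusions is needed. On every half-graph-free class of VC-dimension $d$, both Dominating Set and Connected Dominating Set admit $(d+\epsilon)$-approximate bi-kernels of polynomial size. For $d\ge4$, the ratio $d-\epsilon$ is impossible unless $\mathsf{FPT}=\mathsf{W}[1]$. In contrast, on co-matching-free graphs no polynomial-size bi-kernel has ratio $o(\log k/(\log\log k)^2)$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, although ratio $O(\log k)$ is achievable there in polynomial time. This lower bound rests on a new kind of composition, in which the relevant part of an instance is addressed by a pointer that is itself hard to compute.

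## 1. Introduction

Kernelization asks how far an instance $(I,k)$ of a hard problem can be shrunk in polynomial time. When no small equivalent instance can be expected, one may still hope for a small instance whose good solutions yield good solutions of the original. This is the idea of *lossy kernelization*, introduced by Lokshtanov et al. [23].

For the problems we consider, the value $\mathrm{val}(I,k,S)$ of a set $S$ is $\min\{|S|,k+1\}$ if $S$ is feasible, and $\infty$ otherwise. The minimum value is denoted by $\mathrm{OPT}(I,k)$.

**Definition 1.1.** An *$\alpha$-approximate bi-kernel* consists of two polynomial-time algorithms. The *reduction* maps $(I,k)$ to an instance $(I',k')$ of some parameterized optimization problem, with bit size bounded by a computable function of $k$. The *lifting algorithm* receives both instances and a solution $S'$ of $(I',k')$, and returns a solution $S$ with
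$$\frac{\mathrm{val}(I,k,S)}{\mathrm{OPT}(I,k)}\le\alpha\cdot\frac{\mathrm{val}(I',k',S')}{\mathrm{OPT}(I',k')}.$$

As in [23], values are computable and solutions have length at most $|I'|+k'$. We allow $\alpha$ to depend on $k$.

**Graph classes and domination.** Dominating Set (DS) asks for a smallest set of vertices that meets every closed neighborhood $N[v]$. In Connected Dominating Set (CDS), the input graph is connected and the solution must induce a connected subgraph.

**Definition 1.2.** Distinct vertices $a_1,\dots,a_h,b_1,\dots,b_h$ form a *half-graph*, a *co-matching*, or a *matching* of order $h$ if $a_ib_j$ is an edge exactly when $i\le j$, $i\ne j$, or $i=j$, respectively. Edges among the $a_i$ and among the $b_j$ are arbitrary. A class is *half-graph-free* if it contains no half-graph of some fixed order, and likewise for the other two patterns.

A set $Y$ is *shattered* by a set family if every subset of $Y$ is the *trace* $R\cap Y$ of some member $R$. The *VC-dimension* is the largest size of a shattered set. For a graph we use the family of closed neighborhoods. Half-graph-free classes and co-matching-free classes both have bounded VC-dimension.

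Eiben et al. [9] gave polynomial-size $(1+\epsilon)$-approximate kernels for CDS on biclique-free graphs, and set the goal of finding the most general classes on which domination can be handled efficiently. The most general positive results in this line concern *semi-ladder-free* classes [10], that is, classes that are both half-graph-free and co-matching-free. On these, Guillemot [15] obtained an exact polynomial kernel for DS, and Chatterjee et al. [3] extended the lossy kernel of [9] to CDS.

Dreier, Mählmann and Siebertz [7] showed that DS can be $\mathsf W[1]$-hard as soon as either exclusion is dropped. Exact kernels of any size are then out of reach. What remains available is the $O(\log k)$-approximation of Brönnimann and Goodrich [1] for bounded VC-dimension. For the related Partial Set Cover problem, Kundu et al. [21] ruled out fixed-parameter approximation with ratio below $2$ at VC-dimension $7$.

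**Our results.** We show that polynomial lossy kernels of constant ratio survive co-matchings, but not half-graphs. The following statements hold for both DS and CDS.

- On every half-graph-free class of VC-dimension at most $d$, and for every $\epsilon>0$, there is a $(d+\epsilon)$-approximate bi-kernel of polynomial size (Theorem 3.2). The order of the excluded half-graph affects the size, but not the ratio.
- On bipartite graphs with no co-matching of order $5$, there is no polynomial-size bi-kernel of ratio $o(\log k/(\log\log k)^2)$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ (Theorem 4.7). The same holds for Hitting Set in VC-dimension $2$.
- For every $d\ge4$, the ratio in the first result cannot be lowered to $d-\epsilon$ unless $\mathsf{FPT}=\mathsf W[1]$, whatever the size of the bi-kernel (Theorem 5.4).

For DS this completes the following picture, organized by the patterns studied in [7]. Each negative entry means that some class with the stated exclusions is hard.

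| Excluded patterns | Polynomial-size preprocessing |
|---|---|
| matching | solvable in polynomial time [2, 7] |
| half-graph and co-matching | exact [15] |
| half-graph only | **ratio $d+\epsilon$, and not $d-\epsilon$** |
| co-matching only | ratio $O(\log k)$ [1], **and not $o(\log k/(\log\log k)^2)$** |
| none | no ratio bounded in terms of $k$ [19] |

**Organization.** Section 2 develops a replacement for the domination cores of [9], and Section 3 derives the bi-kernels from it. Section 4 introduces pointer compositions and proves the main lower bound. Section 5 shows that the ratio $d$ is optimal. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

## 2. A general framework

The kernels of [9] start from a small set of vertices whose domination forces domination of the whole graph. Computing such a set would make DS fixed-parameter tractable, so we cannot follow this route. Instead, we compute a small set of candidates that contains an approximate solution.

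Fix integers $d,h,s\ge1$. In this section, $G$ is a graph of VC-dimension at most $d$ with no half-graph of order $h$. We are also given a family $\mathcal P$ of nonempty vertex sets of size at most $s$, called *pieces*. The sets $\mathcal P$ and $V(G)$ are the two *sides*, and a piece is *incident* with the vertices it dominates. Constants may depend on $d,h,s$ and $\epsilon$.

**Definition 2.1.** Let $F$ be a subset of one side and let $e$ belong to the other side. Write $F_e^+$ for the set of members of $F$ incident with $e$, and $F_e^-=F\setminus F_e^+$. The empty set has *rank* $-1$, and every other set has rank at least $0$. For $r\ge0$, the set $F$ has rank at least $r+1$ if, for some $e$, both $F_e^+$ and $F_e^-$ have rank at least $r$.

This is Shelah's 2-rank, also known as the Littlestone dimension. It does not increase when passing to subsets.

**Lemma 2.2.** *There is a constant $L\ge1$ that bounds the rank of both sides. Ranks can be computed in polynomial time.*

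*Proof.* A *ladder* consists of pieces $P_1,\dots,P_m$ and vertices $v_1,\dots,v_m$ such that $P_i$ dominates $v_j$ exactly when $i\le j$. A bound on the length of ladders implies a bound on the rank of both sides [18, Lemma 6.7.9].

Suppose there is a very long ladder. Number the vertices within each piece, and color each pair $i<j$ by the number of a vertex of $P_i$ that dominates $v_j$. Ramsey's theorem gives a long subsequence and vertices $u_i\in P_i$ such that $u_i$ dominates $v_j$ for $i<j$, but not for $i>j$.

Take the $u_i$ from odd positions and the $v_j$ from even positions, and renumber. Now $u_i$ dominates $v_j$ exactly when $i\le j$. Neither list has repetitions, and by symmetry of domination $u_i=v_i$ holds for at most one index. On a further long subsequence the two lists are therefore disjoint and form a half-graph, a contradiction.

To compute ranks, follow the recursive definition to depth $L+1$. ∎

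We use the following standard sampling result.

**Proposition 2.3** ([26]). *Consider a set family of VC-dimension bounded by a constant, a rational probability distribution $\nu$ on its ground set, and $0<\delta\le1/2$. In deterministic time polynomial in the input and $1/\delta$, one can compute a multiset $S$ of size $\delta^{-O(1)}$ such that $\bigl|\nu(R)-|S\cap R|/|S|\bigr|\le\delta$ for every member $R$.*

**Definition 2.4.** Let $F$ be nonempty. For each $e$ on the other side, at least one of $F_e^+$ and $F_e^-$ has smaller rank than $F$. Fix such a part, call it the *minority*, and denote it by $F_e$. We say that $F$ *accepts* $e$ if the minority is $F_e^-$.

A *$\delta$-cell* is a nonempty set $F$ together with a nonempty multiset $S(F)$ of its members, the *sample*, such that every minority $F_e$ contains at most a $\delta$-fraction of $S(F)$.

Thus $e$ is incident with at least a $(1-\delta)$-fraction of the sample if the cell accepts $e$, and with at most a $\delta$-fraction otherwise. Cells are related to the good sets of Malliaris and Shelah [25]. The minimax argument in the next proof follows Hanneke, Livni and Moran [17].

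**Lemma 2.5.** *For $\delta\le1/2$, every nonempty subset $F$ of a side is a union of $\delta^{-O(1)}$ many $\delta$-cells with samples of size $\delta^{-O(1)}$. They can be computed in time polynomial in the input and $1/\delta$.*

*Proof.* The family of sets $F_e^+$ has VC-dimension at most $L$. Bounded VC-dimension is preserved by adding complements and by passing to the dual family. Hence Proposition 2.3 applies to the family of minorities and to its dual.

By linear programming, find a distribution $\nu$ on $F$ that minimizes $\max_e\nu(F_e)$. If the minimum is at most $\delta/2$, then Proposition 2.3 with error $\delta/2$ provides a sample that makes $F$ a cell.

Otherwise, duality gives a distribution on the other side under which $\Pr_e[f\in F_e]>\delta/2$ for every $f\in F$. Sampling it with error $\delta/2$ gives $\delta^{-O(1)}$ elements $e$ whose minorities cover $F$. Recurse on the nonempty ones. Their ranks are smaller, so the recursion has depth at most $L+1$. ∎

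The next lemma is the source of the ratio $d$.

**Lemma 2.6.** *There is a constant $\eta\in(0,1)$ with the following property. Suppose that $G$ has no dominating set of size at most $d+1$, and let $S$ be a nonempty multiset of pieces. Call a vertex heavy if it is dominated by at least a $(1-\eta)$-fraction of $S$. Then at most $d$ pieces of $S$ suffice to dominate all heavy vertices.*

*Proof.* Choose $m$ so that every coloring of the $(d+1)$-subsets of $[m]$ with $s^{d+1}$ colors has a homogeneous set of size $2d+1$. Put $\eta=m^{-d-1}/2$.

Suppose the conclusion fails. For every $d$-tuple of pieces from $S$, fix a heavy vertex that they do not dominate. Draw $P_1,\dots,P_m$ independently from $S$. For each $d$-subset $I\subseteq[m]$, let $v_I$ be the vertex fixed for $(P_i)_{i\in I}$. If $j\notin I$, then $P_j$ is independent of $v_I$ and fails to dominate it with probability at most $\eta$. By a union bound, there is an outcome in which
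$$P_j\text{ dominates }v_I\iff j\notin I .$$

Number the vertices within each piece. Color $K=\{j_0<\dots<j_d\}$ by $(c_0,\dots,c_d)$, where $c_i$ is the number of a vertex of $P_{j_i}$ that dominates $v_{K\setminus\{j_i\}}$. Let
$$a_0<b_1<a_1<\dots<b_d<a_d$$
be a homogeneous set, of color $(c_0,\dots,c_d)$. Let $y_i$ be vertex number $c_i$ of $P_{a_i}$.

Given $J\subsetneq\{0,\dots,d\}$, choose $i_0\notin J$. Obtain $I$ from $\{b_1,\dots,b_d\}$ as follows. For each $i\in J$, replace $b_{i+1}$ by $a_i$ if $i<i_0$, and replace $b_i$ by $a_i$ if $i>i_0$. For $i\in J$ we have $a_i\in I$, so $y_i\notin N[v_I]$. For $i\notin J$ we have $a_i\notin I$, and exactly $i$ members of $I$ precede $a_i$. Homogeneity then gives $y_i\in N[v_I]$.

Hence the $y_i$ are distinct, and every nonempty subset of $Y=\{y_0,\dots,y_d\}$ is a trace. The empty set is also a trace, since $Y$ does not dominate $G$. So $Y$ is shattered, a contradiction. ∎

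We can now state the general result.

**Theorem 2.7.** *Suppose that $G$ has no dominating set of size at most $d+1$, and that each piece has a positive cost depending only on its size. Fix $\epsilon>0$. Given $k\ge2$, one can compute in polynomial time a family $\mathcal A\subseteq\mathcal P$ of size $k^{O(1)}$ with the following property. Whenever at most $k$ pieces of total cost $c$ dominate $G$, some pieces of $\mathcal A$ of total cost at most $(1+\epsilon)dc$ dominate $G$.*

*Proof.* Put $\delta=\min\{1/(2k),\eta/3\}$, $w=\lceil L/\epsilon\rceil$ and $T=w(L+1)^2$. All cells below are $\delta$-cells.

*The algorithm.* Use Lemma 2.5 to cover $V(G)$, and each size class of $\mathcal P$, by cells. Call the resulting collection $\mathcal L_0$.

In round $r=0,\dots,T-1$, let $Z_r$ consist of all members of the samples of cells in $\mathcal L_r$. For every $F\in\mathcal L_r$ and every $e\in Z_r$ on the opposite side, cover $F_e$ by cells. Add these cells to $\mathcal L_r$ to obtain $\mathcal L_{r+1}$. We have $|\mathcal L_{r+1}|\le|\mathcal L_r|^2k^{O(1)}$, and $T$ is constant. Hence $|\mathcal L_T|\le k^{O(1)}$.

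For each cell $F$ of pieces, find by exhaustive search a family $H(F)$ of at most $d$ pieces as in Lemma 2.6, applied to $S(F)$. Let $\mathcal A$ be the union of these families.

*Following one element.* For each piece or vertex $f$, we define cells $F_r(f)\in\mathcal L_r$ containing $f$. Choose $F_0(f)$ arbitrarily among those containing $f$.

Call $f$ *typical* in round $r$ if, for every opposite $e\in Z_r$, it is incident with $e$ exactly when $F_r(f)$ accepts $e$. In this case put $F_{r+1}(f)=F_r(f)$. Otherwise $f$ lies in a minority that is covered in round $r$, and we let $F_{r+1}(f)$ be a cell of that cover containing $f$. Its rank is smaller. Thus every $f$ is atypical in at most $L$ rounds.

*Claim.* Suppose that a vertex $v$ and a piece $P$ are both typical in round $r$, with cells $E$ and $F$. If $E$ accepts $P$, then $H(F)$ dominates $v$.

To see this, note that $P$ dominates at least a $(1-\delta)$-fraction of $S(E)$. Since $P$ is typical, $F$ accepts each of these vertices. Each of them is therefore incident with at least a $(1-\delta)$-fraction of $S(F)$. So at most a $2\delta$-fraction of the pairs in $S(E)\times S(F)$ are non-incident.

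A piece not accepted by $E$ is non-incident with at least a $(1-\delta)$-fraction of $S(E)$. Such pieces therefore form at most a fraction $2\delta/(1-\delta)\le\eta$ of $S(F)$. All other pieces of $S(F)$ dominate $v$, because $v$ is typical. Hence $v$ is heavy, which proves the claim.

*The approximation guarantee.* Let $\mathcal D$ be a dominating family of at most $k$ pieces, of total cost $c$. Divide the rounds into $w$ windows of $(L+1)^2$ consecutive rounds. Charge a window the cost of $P$ whenever some $P\in\mathcal D$ is atypical in one of its rounds. The total charge is at most $Lc$, so some window is charged at most $\epsilon c$.

Take the union of the families $H(F_r(P))$ over all $P\in\mathcal D$ and all rounds $r$ of this window. All pieces in $F_r(P)$ have the same cost as $P$, and this cell changes only when $P$ is atypical. So the union costs at most $d(c+\epsilon c)$.

Finally, let $v$ be any vertex. Split the window into $L+1$ blocks of $L+1$ consecutive rounds. There is a block throughout which $v$ is typical, and so has a fixed cell $E$. Some $P\in\mathcal D$ dominates a fraction at least $1/k>\delta$ of $S(E)$, so $E$ accepts $P$. The piece $P$ is typical in at least one round of the block. By the claim, the union dominates $v$. ∎

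## 3. Half-graph-free graphs

Our bi-kernels produce instances of the following annotated problem: given a graph $G'$ and a set $Y\subseteq V(G')$, find a smallest (connected) dominating set of $G'$ contained in $Y$. We handle connectivity with two facts from Eiben et al.

**Proposition 3.1** ([9, Section 2]).

1. *For every integer $t\ge1$, a connected vertex set $D$ is the union of at most $|D|/t+1$ connected sets of size at most $2t$, whose sizes sum to at most $(1+1/t)|D|+1$.*
2. *In a connected graph, a dominating set that induces $p$ components can be made connected in polynomial time by adding at most $2p$ vertices.*

**Theorem 3.2.** *Let $\mathcal C$ be a half-graph-free class of VC-dimension at most $d$, where $d\ge1$. For every $\epsilon>0$, DS and CDS on $\mathcal C$ admit $(d+\epsilon)$-approximate bi-kernels of polynomial size. The reduced graph is an induced subgraph of the input graph.*

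*Proof.* Choose $\epsilon'>0$ and $t$ with $d(1+\epsilon')(1+4/t)\le d+\epsilon$. Let $\mathrm{opt}$ be the size of a smallest solution for $G$. We first compute a set $Y$ of size $k^{O(1)}$ that is itself a solution and that, if $\mathrm{opt}\le k$, contains a solution of size at most $(d+\epsilon)\mathrm{opt}$. We may instead conclude that $\mathrm{opt}>k$.

By exhaustive search, test whether $\mathrm{opt}\le\max\{3t,3d+3\}$. If so, let $Y$ be an optimal solution. Otherwise $\mathrm{opt}>3t$, and by Proposition 3.1(2) no dominating set has size at most $d+1$.

For DS, let the pieces be the singletons, with cost $1$. For CDS, let the pieces be the connected sets $P$ of size at most $2t$, with cost $|P|+2$. Apply Theorem 2.7 with parameters $k+1$ and $\epsilon'$.

If $\mathrm{opt}\le k$, then at most $k+1$ pieces of total cost at most $(1+4/t)\mathrm{opt}$ dominate $G$. This is clear for DS. For CDS, Proposition 3.1(1) bounds the cost by $(1+3/t)\mathrm{opt}+3$, and $\mathrm{opt}>3t$. Hence $\mathcal A$ contains a dominating family $\mathcal A'$ of cost at most $(d+\epsilon)\mathrm{opt}$. In particular, if $\bigcup\mathcal A$ does not dominate $G$, then $\mathrm{opt}>k$. In that case we output a trivial instance and lift every solution to $V(G)$, which has optimal value $k+1$.

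Otherwise let $Y=\bigcup\mathcal A$. For CDS, extend $Y$ to a connected set by Proposition 3.1(2). The set $\bigcup\mathcal A'$ dominates the connected graph $G[Y]$ and induces at most $|\mathcal A'|$ components. It can therefore be connected inside $Y$ with at most $2|\mathcal A'|$ further vertices, which the costs already pay for. So $Y$ is as required.

Now add to $Y$ one vertex $v$ for each trace $N[v]\cap Y$, and let $G'$ be the subgraph induced by the resulting set. By the Sauer–Shelah lemma there are at most $(|Y|+1)^d$ traces. We output $((G',Y),k)$.

A subset of $Y$ dominates $G'$ if and only if it dominates $G$. The lifting algorithm can therefore return its input solution unchanged, with the same value. Moreover, $\mathrm{OPT}((G',Y),k)\le(d+\epsilon)\mathrm{OPT}(G,k)$. For $\mathrm{opt}\le k$ this follows from the choice of $Y$, and otherwise it holds because feasible solutions have value at most $k+1$. ∎

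## 4. Lower bounds on co-matching-free graphs

An OR-composition typically uses a selector that switches off all input instances but one. A solution that may exceed the optimum by a large factor can pay for two settings of the selector and switch off everything. We avoid this by making only one setting available, while keeping it computationally hard to tell which one.

### 4.1. Pointer compositions

Boolean formulas are encoded by strings of length $N$, using padding. Ill-formed strings count as unsatisfiable.

**Definition 4.1.** Let $t\ge2$, $L\ge1$ and $k$ be functions of $N$, with $t^L$ and $k$ polynomially bounded. A *pointer composition with gap $\alpha$* is a polynomial-size circuit family that maps formulas
$$y=(y_{\ell,b})_{\ell\in[L],\,b\in[t]},\qquad z=(z_j)_{j\in[t]^L}$$
to an instance $I(y,z)$, such that the following hold for every $j=(j_1,\dots,j_L)$.

- **(Y)** If $z_j$ and all $y_{\ell,j_\ell}$ are satisfiable, then $I(y,z)$ has a solution of size at most $k/\alpha$.
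- **(N)** If $z_j$ and all $y_{\ell,b}$ with $b\ne j_\ell$ are unsatisfiable, then every solution has size greater than $k$.

The next proof combines the advice argument of Fortnow and Santhanam [13] and Dell and van Melkebeek [5] with entropy and minimax, as in Drucker's work [8]. The additional step is a hybrid argument along the pointer.

**Lemma 4.2.** *Suppose that DS, CDS or Hitting Set has a pointer composition with gap $\alpha$. Suppose also that, on the composed instances with parameter $k$, it has an $\alpha$-approximate bi-kernel with outputs of at most $m$ bits. If $4(m+1)\le t^L$ for all large $N$, then $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* Let $f(y,z)$ be the output of the reduction on $(I(y,z),k)$. Say that $(y,z',j,x)$ *matches* if there is a tuple $z$ with $z_j=x$ and $f(y,z)=f(y,z')$. This can be verified nondeterministically.

A *test* is a nondeterministic circuit with $N$ inputs, whose size is bounded by a suitable fixed polynomial. Let $\mu^-$ and $\mu^+$ be any distributions on unsatisfiable and on satisfiable formulas, respectively. We claim that some test has *advantage* at least $1/(4L)$, meaning that its acceptance probability under $\mu^-$ exceeds that under $\mu^+$ by this amount.

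For $0\le r\le L$, consider the following experiment. Choose $j$ uniformly. Draw $y_{\ell,j_\ell}$ from $\mu^+$ for $\ell\le r$. Draw all other entries of $y$, all entries of $z'$, and $x$ from $\mu^-$. All draws are independent. Let $p_r$ be the probability that $(y,z',j,x)$ matches.

We first show that $p_0\ge3/4$. In experiment $0$, the index $j$ is independent of everything else. Fix $y$. For a possible output $o$, let $a_j(o)$ be the $\mu^-$-measure of the formulas that occur in position $j$ of some $z$ with $f(y,z)=o$. Then $\Pr[f(y,z')=o]\le\prod_ja_j(o)$, and so
$$\sum_j\bigl(1-a_j(o)\bigr)\le-\sum_j\ln a_j(o)\le-\ln\Pr[f(y,z')=o].$$
The expectation of the right-hand side over $o=f(y,z')$ is the entropy of the output, which is at most $m+1$. Hence $1-p_0\le(m+1)/t^L\le1/4$.

*Case 1: $p_L\ge1/2$.* Fix an outcome $y,z',j$ of experiment $L$ for which a random $x$ matches with probability at least $1/2$. Hardwire these, together with an optimal solution of the reduced instance $f(y,z')$.

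On input $x$, the test guesses $z$ with $z_j=x$ and checks that $f(y,z)=f(y,z')$. It lifts the hardwired solution to $I(y,z)$, and accepts unless the result is a solution of size at most $k$. By (Y) and the approximation guarantee, it never accepts a satisfiable $x$. By (N), it accepts every unsatisfiable $x$ that matches. Its advantage is at least $1/2$.

*Case 2: $p_L<1/2$.* Then $p_{r-1}-p_r>1/(4L)$ for some $r$. These two experiments differ only in the distribution of $y_{r,j_r}$. By averaging, fix $j$ and all other formulas so that the difference is preserved. The test puts its input in position $y_{r,j_r}$ and checks for a match. This proves the claim.

Now consider the finite game in which one player chooses a test and the other chooses a pair consisting of an unsatisfiable and a satisfiable formula. By the claim and the minimax theorem, some distribution on tests has expected advantage at least $1/(4L)$ on every pair.

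Sample $O(NL^2)$ tests from this distribution. By Hoeffding's inequality and a union bound over at most $4^N$ pairs, there is a sample in which every unsatisfiable formula passes more tests than every satisfiable one. Hardwire this sample and a separating threshold. Guessing accepting computations for enough of the tests certifies unsatisfiability. Thus $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, which is equivalent to the conclusion. ∎

### 4.2. The selector

We use two published results.

**Proposition 4.3** (Dinur and Steurer [6]). *For every constant $c$, there is a polynomial-time reduction from formulas of size $n$ to Label Cover instances, each consisting of a bipartite multigraph, an alphabet $\Sigma$, and maps $\pi_{uv}\colon\Sigma\to\Sigma$ on the edges, with the following property. A satisfiable formula yields a labeling $\lambda$ with $\pi_{uv}(\lambda(u))=\lambda(v)$ on all edges. For an unsatisfiable formula, every labeling satisfies at most a $(\log n)^{-c}$-fraction of the edges.*

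**Proposition 4.4** (Fischer et al. [11]). *There is a constant $0<c_1\le1$ such that, for all large $N$, some $N$-vertex graph contains $t=\lfloor N^{c_1/\log\log N}\rfloor$ edge-disjoint induced matchings, each of size at least $c_1N$.*

Such Ruzsa–Szemerédi graphs were previously related to lossy kernelization protocols by Fomin et al. [12].

Below, a *random set* is computed in polynomial time from the given formulas, the graph of Proposition 4.4, and a uniform seed whose range depends only on $N$. Uniform choices from any range of size at most $M$ can be made exactly by reducing a uniform integer below $M!$. A set *hits* a random set if it intersects every outcome. Throughout, $N$ is large and $g$ is an integer with $1\le g\le\log N$.

The first lemma is a randomized form of the gadget of Lund and Yannakakis [24].

**Lemma 4.5.** *There are $n_0,s_0\le N^{O(1)}$ such that every formula $\varphi$ of size at most $N^3$ yields a nonempty random set $e_\varphi\subseteq[n_0]$ with the following properties.*

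1. *If $\varphi$ is satisfiable, some set of size at most $s_0$ hits $e_\varphi$.*
2. *Otherwise, every set of size at most $gs_0$ is disjoint from $e_\varphi$ with probability at least $2^{-16g-1}$.*

*Proof.* Pad $\varphi$ to size $N^3$ and apply Proposition 4.3 with $c=3$. Let $m_0$ be a polynomial upper bound on the number of edges. By repeating all edges equally often, we may assume that their number $m$ lies between $m_0/2$ and $m_0$. Put $s_0=2m_0$.

Make $\deg(v)$ copies of every vertex $v$. The ground set consists of all pairs (copy, label), padded to a common size $n_0$. Choose a uniform edge $uv$, uniform copies $u',v'$ of its ends, and a uniform subset $A\subseteq\Sigma$. Put
$$e_\varphi=\{(v',\sigma):\sigma\in A\}\cup\{(u',\tau):\pi_{uv}(\tau)\notin A\}.$$
A satisfying labeling, repeated on all $2m$ copies, hits this set.

Now let $\varphi$ be unsatisfiable and $|S|\le gs_0$. The set $S$ assigns a list of labels to each copy. Each of $u'$ and $v'$ is uniform among the $m$ copies on its side. So the two lists have expected total size $|S|/m\le4g$. With probability at least $3/4$ they are *short*, meaning that their total size is at most $16g$.

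Call the two lists *consistent* if they contain a pair satisfying $\pi_{uv}$. Label each original vertex by a random entry of the list of a random copy. This shows that the lists are both short and consistent with probability at most $(16g)^2(\log N)^{-3}\le1/4$.

Hence they are short and inconsistent with probability at least $1/2$. In that event, disjointness from $S$ prescribes membership in $A$ for at most $16g$ labels, without conflict. This happens with probability at least $2^{-16g}$. ∎

Let $X$ be the vertex set of the graph in Proposition 4.4, and let $M_1,\dots,M_t$ be its matchings. Put $W=X\times[n_0]$, $s=s_0N$ and $\gamma=c_1/2$.

**Lemma 4.6.** *Formulas $y_1,\dots,y_t$ of length $N$ yield nonempty random sets $e_1,\dots,e_t\subseteq W$ such that the following hold for every $b$.*

1. *If $y_b$ is satisfiable, a single set of size at most $s$ hits all $e_{b'}$ with $b'\ne b$.*
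2. *If all $y_{b'}$ with $b'\ne b$ are unsatisfiable, every set of size at most $\gamma gs$ is disjoint from $e_b$ with probability at least $2^{-32g-3}$.*

*Likewise, a single formula $z$ yields a nonempty random set $e^z\subseteq W$. It is hit by a set of size at most $s$ if $z$ is satisfiable, and it satisfies the conclusion of (2) otherwise.*

*Proof.* For $x\in X$, let $\varphi_x$ be the disjunction of all $y_b$ with $x\notin V(M_b)$. To generate $e_b$, choose a uniform edge $xx'\in M_b$ and take
$$(\{x\}\times e_{\varphi_x})\cup(\{x'\}\times e_{\varphi_{x'}}),$$
with independent seeds for the two parts.

If $y_b$ is satisfiable, then so is $\varphi_x$ for every $x\notin V(M_b)$. Take the union of the corresponding hitting sets. Since $M_b$ is induced, every edge of another matching has an end outside $V(M_b)$. This proves (1).

Under the assumption of (2), $\varphi_x$ is unsatisfiable for all $x\in V(M_b)$. A set of size at most $\gamma gs\le gs_0|M_b|/2$ has at most $gs_0$ elements over each of at least half of the edges of $M_b$. By Lemma 4.5, it is missed with probability at least $\frac12(2^{-16g-1})^2$.

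For the last statement, let $e^z=\{x\}\times e_z$ for a uniform $x\in X$, and argue in the same way. ∎

### 4.3. The composition

We place a selector at every inner node of a tree. To keep the resulting set system simple, we blow up its points and retain only a random sample of its sets. Random blow-ups of this kind are used, for example, by Guruswami and Lee [16]. Hardness of covering with small intersections goes back to Kumar, Arya and Ramesh [20].

**Theorem 4.7.** *Let $\alpha(k)=o(\log k/(\log\log k)^2)$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, none of the following problems has an $\alpha$-approximate bi-kernel of polynomial size:*

- *DS or CDS on bipartite graphs with no co-matching of order $5$;*
- *Hitting Set on set families of VC-dimension at most $2$.*

*Proof.* Suppose there is such a bi-kernel, with outputs of at most $k^c$ bits for large $k$. Let $C$ be a constant to be fixed at the end. Take $t$ from Proposition 4.4 and put
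$$L=\lceil C\log\log N\rceil,\qquad g=\Bigl\lfloor\frac{\log N}{L+1}\Bigr\rfloor,\qquad\Lambda=(L+1)|W|,$$
$$B=4(16\Lambda^2tN^{36})^2,\qquad Q=16\Lambda BN^{36},\qquad k=\lfloor\gamma gsB/2\rfloor .$$
For large $N$ we have $N\le k\le N^a$, where $a$ does not depend on $C$. Also, $N^{c_1C/2}\le t^L\le N^{c_1C+1}$.

*Points.* Consider the tree of sequences over $[t]$ of length at most $L$. The *points* are the triples $(v,p,\beta)$, where $v$ is a tree node, $p\in W$ and $\beta\in\mathbb Z_B$. The *depth* of this point is the length of $v$. For a leaf $j$, write $j|_\ell$ for its prefix of length $\ell$, and put $j_{L+1}=0$.

*Ranges.* For each $i\in[Q]$, independently choose seeds $\omega_{i,0},\dots,\omega_{i,L}$ and a uniform function $h_i\colon\{0,\dots,L\}\times W\to\mathbb Z_B$. These choices do not depend on the input.

For $\ell<L$, let $E_{j,i,\ell}$ be the outcome, with seed $\omega_{i,\ell}$, of the set $e_{j_{\ell+1}}$ that Lemma 4.6 builds from $y_{\ell+1,1},\dots,y_{\ell+1,t}$. Let $E_{j,i,L}$ be the outcome of $e^{z_j}$ with seed $\omega_{i,L}$. Define the *range*
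$$R_{j,i}=\bigl\{(j|_\ell,\;p,\;h_i(\ell,p)+j_{\ell+1}) : 0\le\ell\le L,\ p\in E_{j,i,\ell}\bigr\}.$$
The ranges are the sets to be hit. We will discard some indices $i$.

*Completeness.* Suppose $j$ satisfies the hypothesis of (Y). At each node $j|_\ell$, take the hitting set supplied by Lemma 4.6, together with all $B$ values of the last coordinate. This gives at most $(L+1)sB$ points.

They hit every $R_{j,i}$ at depth $L$. For $j'\ne j$, they hit $R_{j',i}$ at the last common ancestor of $j$ and $j'$. This holds for every outcome of the random choices.

*Soundness.* Suppose $j$ satisfies the hypothesis of (N), and fix a set $S$ of at most $k$ points. For fixed $i$ and $\ell$, the set
$$\{p\in W:(j|_\ell,\,p,\,h_i(\ell,p)+j_{\ell+1})\in S\}$$
has expected size at most $k/B\le\gamma gs/2$. With probability at least $1/2$, its size is at most $\gamma gs$. By Lemma 4.6, the part of $R_{j,i}$ at depth $\ell$ therefore misses $S$ with probability at least $2^{-32g-4}\ge2^{-36g}$.

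The depths are independent, so $R_{j,i}$ misses $S$ with probability at least $2^{-36g(L+1)}\ge N^{-36}$. The indices $i$ are independent as well. By the Chernoff bound, at least $8\Lambda B$ of the ranges $R_{j,i}$ miss $S$, except with probability at most $e^{-2\Lambda B}$.

This event depends only on $y$, $j$, $z_j$, and the part of $S$ on the path to $j$. The number of possibilities for these is at most
$$2^{tLN}\cdot t^L\cdot2^N\cdot2^{\Lambda B}\le2^{2\Lambda B}.$$
So with probability greater than $3/4$, the bound holds simultaneously for all inputs, all such $j$, and all $S$.

*Removing clashes.* Distinct indices $i,i'$ *clash* if there are two pairs $(\ell,p)$ for which $h_i(\ell,p)-h_{i'}(\ell,p)$ is congruent modulo $B$ to an integer in $(-t,t)$. The expected number of clashing pairs is at most
$$\binom Q2\binom\Lambda2\Bigl(\frac{2t}B\Bigr)^2\le\Bigl(\frac{Q\Lambda t}B\Bigr)^2=\frac B4 .$$
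With probability at least $3/4$, there are at most $B$ of them.

Fix random choices for which both good events hold, and discard one index from each clashing pair. Since $8\Lambda B>B$, under the hypothesis of (N) every set of at most $k$ points still misses a range. The fixed choices have polynomial size and are hardwired into the composition.

*Structure.* The remaining ranges have the following property.

$(*)$ If two ranges share two points, then they agree on all points whose depth is at most that of the deeper of the two.

Indeed, ranges with different indices $i$ share at most one point, because there are no clashes. If $R_{j,i}$ and $R_{j',i}$ share a point at depth $\ell$, then $j|_\ell=j'|_\ell$. Its last coordinate gives $j_{\ell+1}=j'_{\ell+1}$. Hence the two ranges agree at all depths up to $\ell$.

Among three points, $(*)$ says that the two deepest determine whether a range containing both of them contains the third. So no three points are shattered. Similarly, there is no co-matching of order $4$ between points and ranges. In such a co-matching, the ranges omitting the shallowest and the second shallowest point would share the other two points, yet disagree on the shallowest.

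*The graph.* Take the incidence graph of points and ranges, and add one vertex adjacent to all points. This graph is connected and bipartite. A co-matching of order $5$ is connected, so it would respect the bipartition. Deleting the pair that contains the added vertex, if there is one, would leave a co-matching of order $4$ between points and ranges. So there is none.

A hitting set together with the added vertex is a connected dominating set. Conversely, replacing each range in a dominating set by one of its points gives a hitting set that is no larger.

*Conclusion.* For each of the three problems, we have a pointer composition with gap
$$\frac{k}{(L+1)sB+1}=\Omega\Bigl(\frac gL\Bigr)=\Omega\Bigl(\frac{\log k}{C^2(\log\log k)^2}\Bigr).$$
For fixed $C$ and large $N$, this exceeds $\alpha(k)$. Choose $C$ with $c_1C/2>ac+1$. Then $t^L\ge4(k^c+1)$, and Lemma 4.2 applies. ∎

## 5. Lower bounds on half-graph-free graphs

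It remains to show that the ratio in Theorem 3.2 is optimal. We encode a clique by a linear function with values built from a Sidon set, as in the gap reductions for Clique of Lin [22] and Chen et al. [4]. We decode it with the multidimensional Szemerédi theorem.

**Proposition 5.1** (Furstenberg and Katznelson [14]). *For all $r$ and $\delta>0$, and all sufficiently large $q$, every subset of $[q]^r$ of density at least $\delta$ contains a corner $\{a,a+\tau e_1,\dots,a+\tau e_r\}$ with $\tau\ne0$.*

Fix $d\ge4$ and $\epsilon>0$. Choose a positive integer $b$ with $(d-\epsilon)(1+1/b)\le d-1/b$. Let $(H,r)$ be an instance of Clique with $V(H)=[n]$ and $r\ge2$. Put
$$K=\binom{r+1}2,\qquad\ell=16d^2b^2K,\qquad\delta=\frac1{4db\,\ell^K}.$$
By exhaustive search, find $M\ge4d$ such that $q=2KbM$ satisfies Proposition 5.1. Take a prime $p$ with $\max\{n,q\}<p\le2\max\{n,q\}$, and define $\phi(u)=(u,u^2)\in\mathbb F_p^2$. For $w\ne w'$, the equation $\phi(u)-\phi(u')=\phi(w)-\phi(w')$ forces $(u,u')=(w,w')$.

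**The construction.** Let $X=([q]^r)^M$. Each factor $j\in[M]$ contributes $K$ directions, each with a set of allowed slopes:

- the direction $e_{j,i}$ allows the slopes $\phi(u)$ with $u\in V(H)$;
- the direction $e_{j,i}-e_{j,i'}$, for $i<i'$, allows the slopes $\phi(w)-\phi(w')$ with $ww'\in E(H)$, in either order.

A *line* is an affine line in one of these directions that meets $X$. Each direction has at most $2|X|/q$ lines, so there are at most $|X|/b$ lines in total. A *label* of a line is an affine function from its integer points to $\mathbb F_p^2$ with an allowed slope. Since $p>q$, two distinct labels of a line agree on at most one point of $X$.

The ground set consists of *grid elements* $(x,\sigma)$, with $x\in X$ and $\sigma\in\mathbb F_p^2$, and *line elements* $(c,\lambda)$, with $\lambda$ a label of the line $c$. For every *center* $x\in X$, distinct lines $c_1,\dots,c_{d-1}$ through $x$, and distinct values $\sigma_1,\dots,\sigma_{d-1}$, create the range
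$$\{(x,\sigma):\sigma\notin\{\sigma_1,\dots,\sigma_{d-1}\}\}\ \cup\ \bigcup_{i=1}^{d-1}\{(c_i,\lambda):\lambda(x)=\sigma_i\}.$$
We call the last $d-1$ sets its *fibers*.

Let $G$ be the incidence graph of elements and ranges, with the elements made into a clique. As before, the optimum of both DS and CDS in $G$ equals the minimum size of a hitting set. For fixed $d$, the construction takes time $f(r)n^{O(1)}$ for a computable function $f$.

**Lemma 5.2.** *If $H$ has an $r$-clique, there is a hitting set of size at most $(1+1/b)|X|$. Otherwise every hitting set has size greater than $(d-1/b)|X|$.*

*Proof.* Given a clique $u_1,\dots,u_r$, define $\sigma(x)=\sum_{j,i}x_{j,i}\phi(u_i)$. Its restriction to each line is a label. Take these line elements and all grid elements $(x,\sigma(x))$. A range with center $x$ is hit by the grid element unless $\sigma(x)=\sigma_i$ for some $i$. In that case it is hit in its $i$th fiber.

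Conversely, let $S$ be a hitting set with $|S|\le(d-1/b)|X|$. Let $X'$ consist of those $x$ for which $S$ contains at most $d-1$ grid elements $(x,\sigma)$. Then $|X'|\ge|X|/(db)$. Say that a line $c$ through $x$ *supports* $\sigma$ at $x$ if $S$ contains some $(c,\lambda)$ with $\lambda(x)=\sigma$.

For $x\in X'$, choose $d-1$ distinct values that include all $\sigma$ with $(x,\sigma)\in S$. One of them, which we call $\sigma(x)$, is supported by all but at most $d-2$ lines through $x$. Otherwise we could greedily assign distinct non-supporting lines to the $d-1$ values and obtain a range missed by $S$.

Let $X_j$ be the set of $x\in X'$ at which all $K$ lines of factor $j$ support $\sigma(x)$. Fewer than $2d\le M/2$ factors have $|X_j|<|X'|/2$. Fewer than $M/2$ factors have more than $2d|X|/M$ elements of $S$ on their lines. Fix a factor $j$ of neither kind.

The lines of this factor that carry more than $\ell$ elements of $S$ cover at most $2d|X|q/(M\ell)=|X|/(4db)$ points of $X$. Removing these points from $X_j$ leaves at least $|X|/(4db)$ points. Number the elements of $S$ on each line. Color each remaining point by the numbers of supporting elements on its $K$ lines in factor $j$. Some color class has density at least $\delta$ in $X$.

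After suitably fixing the coordinates outside factor $j$, this class contains a corner $a_0,\dots,a_r$ with $a_i=a_0+\tau e_{j,i}$. Any two of its points lie on a common line and, having the same color, are supported there by the same label. Hence
$$\sigma(a_i)-\sigma(a_0)=\tau\phi(u_i)$$
for some vertex $u_i$. For $i<i'$, we also have $\sigma(a_i)-\sigma(a_{i'})=\tau(\phi(w)-\phi(w'))$ for some edge $ww'$. Since $\tau$ is invertible modulo $p$, it follows that $(u_i,u_{i'})=(w,w')$. So $u_1,\dots,u_r$ is a clique. ∎

**Lemma 5.3.** *The graph $G$ has VC-dimension at most $d$ and no half-graph of order $8d+4$.*

*Proof.* We use two facts.

(a) *Ranges with different centers share at most one element.* A common element must be a label of the line through both centers, and its values at both centers are prescribed.

(b) *If $R$ and $R'$ have center $x$, then $R\setminus R'$ splits into at most $2d-2$ classes whose members are not separated by any range with center $x$.* The classes are at most $d-1$ single grid elements and the parts lying in the $d-1$ fibers.

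*Half-graphs.* By the pigeonhole principle, a half-graph of order $8d+4$ contains one of order $m=2d+1$ in which each side consists only of elements or only of ranges. The elements form a clique and the ranges an independent set, so one side is of each kind. We may thus write $R_j\cap\{p_1,\dots,p_m\}=\{p_1,\dots,p_j\}$. By (a), the ranges $R_2,\dots,R_m$ have the same center. They separate the $2d-1$ elements $p_3,\dots,p_m$ of $R_m\setminus R_2$, contradicting (b).

*VC-dimension.* Suppose that a set $Y$ of size $d+1$ is shattered. If $Y$ contains exactly one range, then at most two traces contain that range, which is too few.

Suppose that $Y$ contains at least two ranges. A trace containing two ranges comes from an element, so it contains every element in $Y$. Hence $Y$ consists only of ranges. Any two of them lie in two different traces, so by (a) all have the same center. By (b), at most $2d-1$ traces contain a given $R\in Y$ and omit a given $R'\in Y$, counting the trace of $N[R]$. But $2d-1<2^{d-1}$ for $d\ge4$.

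So $Y$ consists of elements, and each proper subset of $Y$ is the trace of a range. By (a), ranges whose traces have size $d$ share a center $x$. Again by (a), every range containing two elements of $Y$ has center $x$.

Assign to each element of $Y$ its value at $x$, namely $\sigma$ for $(x,\sigma)$ and $\lambda(x)$ for $(c,\lambda)$. These values are distinct. Indeed, two elements of equal value can lie in a common range with center $x$ only if they belong to the same fiber, and then no range with center $x$ separates them.

Let $Y'$ be the set of line elements in $Y$. If $|Y'|<2$, add one grid element of $Y$ to it. If $Y'=Y$, remove one element. A range with trace $Y'$ has center $x$. Its $d-1$ values $\sigma_i$ must include the values of all line elements in $Y'$ and of all grid elements in $Y\setminus Y'$. There are at least $d$ of these, a contradiction. ∎

**Theorem 5.4.** *For every $d\ge4$, there is a half-graph-free class of VC-dimension at most $d$ on which neither DS nor CDS has a $(d-\epsilon)$-approximate bi-kernel for any $\epsilon>0$, unless $\mathsf{FPT}=\mathsf W[1]$.*

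*Proof.* Take the class of all graphs constructed above. It has the stated properties by Lemma 5.3. Run the bi-kernel on $G$ with $k=\lfloor(d-1/b)|X|\rfloor$, solve the reduced instance by exhaustive search, and lift the solution. By Lemma 5.2 and the choice of $b$, the result has value at most $k$ exactly when $H$ has an $r$-clique. For fixed $d$ and $\epsilon$, the parameter $k$ is a computable function of $r$. So Clique is fixed-parameter tractable. ∎

## 6. Conclusion

Excluding a half-graph suffices for polynomial lossy kernels for (Connected) Dominating Set, and the best ratio is governed by the VC-dimension. If only a co-matching is excluded, polynomial-size preprocessing improves on polynomial-time approximation by at most a factor $O((\log\log k)^2)$. This last factor comes from the depth of the tree in Theorem 4.7.

Our classification is by excluded patterns. It does not say that every class containing large half-graphs is hard, and interval graphs show that this would be false. A class-by-class characterization remains open. The exponent in Theorem 3.2 also grows very quickly with $1/\epsilon$ and with the order of the excluded half-graph, and we do not know whether ratio exactly $d$ is attainable with polynomial size.
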